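\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{proof}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{prf}{\begin{trivlist}\item[{\bf ~Proof.}]}{\hfill$\Box$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Con}{{\sf Con}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Cinf}{{\cal C}^\infty}
\newcommand{\bang}{\mathord{!}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\NF}{{\sf N}}
\newcommand{\gv}{{\sf gv}}
\newcommand{\rb}{{\sf rb}}
\newcommand{\res}{{\sf res}}
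\newcommand{\pr}{{\sf pr}}
\newcommand{\var}{{\sf v}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\Dn}{\mathord{\Downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Full completeness for convenient vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, at every simple type, the uniform elements of the smooth model of
differential linear logic due to Blute, Ehrhard and Tasson. Let the base type
range over the convenient vector spaces having an approximation property. A
family of smooth higher-order functionals is then dinatural with respect to
linear maps if and only if it is defined by a $\lambda$-term with sums and one
further rule: the integration of a parametrized term against a distribution.
Each such family has a unique normal form, of finite depth.

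We also locate the differential $\lambda$-calculus of Ehrhard and Regnier
inside this {\it integral $\lambda$-calculus}. It defines exactly the dinatural
families that make no use of the completeness of the spaces.
\end{abstract}

\section{Introduction}

The {\it differential $\lambda$-calculus} \cite{ER} is a syntax for
differentiating functionals of arbitrary order. Blute, Ehrhard and Tasson
\cite{BET} showed that this syntax can be read literally. Convenient vector
spaces form a differential category in the sense of \cite{BCS}, its nonlinear
maps are the smooth maps of Fr\"olicher and Kriegl \cite{FK,KM}, and the
syntactic derivative is the derivative of analysis. Related models have since
been built for power series \cite{KT} and for classical linear logic \cite{DK}.
These are soundness results. They leave open the converse question: how much of
higher-order smooth analysis does the syntax capture, and what has to be added
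to capture the rest?

Something does have to be added. The functional
\[(f,a)\longmapsto\int_0^1f(qa)\,dq\qquad(f\colon V\to V,\ a\in V)\]
is defined in the same way on every convenient vector space $V$, and no
differential $\lambda$-term defines it. The paper \cite{BET} ends by asking for
a logic in which integration is an inference rule, and suggests that the model
should reveal its form. Particular integration operators were later axiomatized
by Ehrhard \cite{Ehr} and by Cockett and Lemay \cite{CL}, and Lemay \cite{Lem}
proved that convenient vector spaces carry them. This does not tell us whether
other operations remain to be found.

In this paper we answer both questions at all simple types. We express ``defined
in the same way on every space'' by {\it dinaturality} \cite{BFSS} with respect
to bounded linear maps. We add to the $\lambda$-calculus with sums a single
rule, which integrates a term depending on a parameter against a distribution on
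the parameter space. The parameter spaces have nothing to do with the base type.
Derivatives and Riemann integrals are both instances of the rule.

\begin{thm}\label{thm:intro}
Let the base type range over the approximable convenient vector spaces, and fix
a simple type.
\begin{itemize}
\item A family of smooth functionals of this type is dinatural if and only if it
is the denotation of an integral $\lambda$-term. It is then the denotation of
exactly one normal form.
\item It is the denotation of a differential $\lambda$-term if and only if, in
addition, it preserves the logical predicates induced by all linear subspaces of
the base type, closed or not.
\end{itemize}
\end{thm}

Here a space is {\it approximable} if its identity lies in the Mackey closure of
the operators of finite rank. This class contains $\R^n$ and everything built
from it by spaces of smooth maps, spaces of distributions, and countable sums
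and products. It contains no infinite-dimensional Banach space. A dinatural
family defined on {\it all} convenient vector spaces agrees with a unique normal
form on the approximable ones. We make no assumption of locality, analyticity or
finite order.

\medskip
Theorem~\ref{thm:intro} is a {\it full completeness} theorem in the sense of
Abramsky and Jagadeesan \cite{AJ}. Its closest ancestor is the theorem of Blute
and Scott \cite{BS}, who proved full completeness for multiplicative linear
logic with the mix rule, using dinatural transformations of topological vector
spaces subject to further uniformity conditions. See \cite{Tan,DHPP} for other
multiplicative models, and \cite{TAH} for definability in a profunctorial model.
We know of no earlier full completeness theorem for a model of smooth maps. In
numerical analysis, McLachlan, Modin, Munthe-Kaas and Verdier \cite{MMMV} proved
that an affine equivariant operator on vector fields has a Taylor series indexed
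by rooted trees. Their result concerns one second-order type and describes the
Taylor series of the operator. Ours describes the operator itself, at every
order.

Several ideas in the proof are borrowed. We first isolate the head variable of a
functional and then show that its calls to its arguments are uniform, following
the decomposition of strategies axiomatized by Abramsky \cite{Abr}. Normal forms
are read off in a generic environment, as in the normalization by evaluation of
Berger and Schwichtenberg \cite{BeS}. Block diagonal arguments are used in
\cite{MMMV} to rule out traces. The main difficulty here is that, at higher
order, a value bound during one call to an argument might leak into another
call. We rule this out by a form of the Eilenberg swindle: a leak could be
reproduced in infinitely many coordinates, whereas the derivative of a smooth
function on $\R^\N$ involves only finitely many.

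\medskip
After describing the calculus and the approximable spaces, we extract from a
dinatural family its head distributions. We then prove the decoupling theorem
that excludes leaks, and deduce full completeness.

\section{Integral $\lambda$-calculus and dinatural families}

\subsection{Distributions}

We write \Con\ for the category of convenient vector spaces, called simply
{\it spaces}, and bounded linear maps. The spaces of bounded linear maps and of
smooth maps are $L(E,F)$ and $\Cinf(E,F)$, and $E'=L(E,\R)$. We use the
following standard facts \cite{FK,KM,BET}.

\begin{description}
\item[(C1)] Spaces and smooth maps form a cartesian closed category. A
multilinear map is smooth if and only if it is bounded. Differentiation
$d\colon\Cinf(E,F)\to\Cinf(E,L(E,F))$ is bounded and linear, and satisfies the
chain rule. The dual $E'$ separates the points of $E$.
\item[(C2)] Smooth maps are continuous for the {\it Mackey closure topology},
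also called the $c^\infty$-topology. Closures and limits will always refer to
it. It is the usual topology on a Fr\'echet space. If $n(z_n-z)$ is bounded,
then $z_n\to z$.
\item[(C3)] There is a smooth map $\delta\colon E\to\bang E$, whose image spans
a dense subspace, such that composition with $\delta$ is an isomorphism
$L(\bang E,F)\cong\Cinf(E,F)$. The space $\bang\R^n$ is the space
$\Cinf(\R^n,\R)'$ of compactly supported distributions.
\item[(C4)] Countable products and direct sums of spaces are spaces. A bounded
subset of a direct sum lies in a finite partial sum. A bounded linear functional
on $\R^\N$ vanishes on all but finitely many of the unit vectors $e_r$.
\end{description}

For $\mu\in\bang E$ and $g\in\Cinf(E,F)$, let $\la\mu,g\ra\in F$ be the value at
$\mu$ of the linear extension of $g$. This pairing is bounded and bilinear, and
it commutes with bounded linear maps on $F$. We note two consequences of (C2).
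The closure of a linear subspace is a linear subspace. In a countable product,
$z_n\to z$ whenever each coordinate of $z_n$ is eventually equal to that of $z$.

\begin{defn}{\em A class of spaces is {\it admissible} if it contains $\R$ and
is closed under retracts in \Con, countable products, countable direct sums,
$\Cinf(-,-)$ and $\bang$.}\end{defn}

From now on we fix an admissible class $\cK$. It may be the class of all spaces.
A reader concerned about size may take the smallest admissible class, which is
essentially small.

\subsection{Types}

Simple types are built from one base type $o$ by $\to$. A {\it context} is a
finite list of types, its {\it variables} are its positions, and $\Gamma\Delta$
denotes concatenation. After uncurrying, each type has the form $B\to o$ for a
unique context $B$. The type of a variable $x\in\Gamma$ is written $B_x\to o$,
and the type of a position $j\in B_x$ is written $\Delta_j\to o$.

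For spaces $U$ and $V$ put
\[\Gamma(U,V)=\prod_{A\in\Gamma}A(U,V),\qquad (B\to o)(U,V)=\Cinf(B(V,U),V).\]
In particular $o(U,V)=V$. These are functors on $\Con^{op}\times\Con$: for
$A=B\to o$ and bounded linear maps $f,g$, the bounded linear map $A(f,g)$ is
given by
\[A(f,g)\,a=g\circ a\circ B(g,f).\]
We abbreviate $\Gamma(V,V)$ to $\Gamma(V)$ and call its elements
{\it environments}. Thus an environment $\gamma$ consists of smooth maps
$\gamma_x\colon B_x(V)\to V$, and an argument $b\in B_x(V)$ consists of smooth
maps $b_j\colon\Delta_j(V)\to V$.

\begin{defn}{\em A {\it dinatural family} in context $\Gamma$, or of type
$\Gamma\to o$, is a family of smooth maps $\Phi_V\colon\Gamma(V)\to V$, for
$V\in\cK$, such that
\[h\,\Phi_V(\Gamma(h,1)\gamma)=\Phi_W(\Gamma(1,h)\gamma)\]
for all $h\in L(V,W)$ and $\gamma\in\Gamma(W,V)$.}\end{defn}

For $\Gamma=(o\to o,\,o)$, this says that
$h\,\Phi_V(f\circ h,a)=\Phi_W(h\circ f,ha)$ for every smooth $f\colon W\to V$
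and every $a\in V$.

\subsection{Terms}

A judgement of the {\it integral $\lambda$-calculus} has the form
$P;\Gamma\vdash s:A$, where $P$ is a space of {\it parameters}. The rules for
variables, abstraction, application, $0$ and $+$ are the usual ones, and leave
$P$ unchanged. There is one more rule:
\[\infer{P;\Gamma\vdash\int s\,d\mu:A}
{P\times Q;\Gamma\vdash s:A & \quad\mu\in\Cinf(P,\bang Q)}\]
A term denotes a smooth map $\sem s_V\colon P\times\Gamma(V)\to A(V)$, with
\[\textstyle\sem{\int s\,d\mu}_V(p,\gamma)=
\big\la\mu(p),\ q\mapsto\sem s_V((p,q),\gamma)\big\ra.\]
Parameters occur in a term only through the maps $\mu$. So a term can be
reparametrized along any smooth map $P_1\to P$, and in particular it can be
specialized to a point of $P$. Unless we say otherwise, $P=0$.

Since $\bang 0=\R$, the case $Q=0$ of the rule is multiplication by a scalar
depending smoothly on $p$. Lebesgue measure on $[0,1]$ gives the example of the
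introduction. The distribution $\delta'\colon g\mapsto g'(0)$ gives the
derivative of Ehrhard and Regnier:
\[\textstyle{\sf D}s\cdot s_1=\lambda y.\int s\,(y+q\,s_1)\,d\delta'(q).\]
The {\it differential terms} are those built from variables by abstraction,
application, real linear combinations and $\sf D$.

The next proof is the usual passage from logical relations to dinaturality, as
in \cite{PA}.

\begin{prop}\label{prop:sound}
Every term $\Gamma\vdash s:o$ denotes a dinatural family.
\end{prop}
\begin{prf}
Fix $h\in L(V,W)$. Define $\cR_A\subseteq A(V)\times A(W)$, for $A=B\to o$, to
be the set of $(a,a')$ such that $h\,a(b)=a'(b')$ for all $(b,b')\in\cR_B$. On
contexts, $\cR$ is defined componentwise. Each $\cR_A$ is an intersection of
kernels of bounded linear maps. So it contains $\la\mu,g\ra$ whenever $g$ takes
its values in it. By induction on terms, with arbitrary parameters,
$\sem s_V(p,-)$ and $\sem s_W(p,-)$ send related environments to related values.

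A simultaneous induction on $A$ shows that $(A(h,1)a,A(1,h)a)\in\cR_A$ for all
$a\in A(W,V)$, and that $(a,a')\in\cR_A$ implies $A(1,h)a=A(h,1)a'$. Indeed,
each statement for $B\to o$ follows at once from the other one for $B$. The
first statement gives the result.
\end{prf}

\begin{rem}{\em Infinite-dimensional spaces are essential for the converse. The
maps $(f,a)\mapsto{\rm tr}(df(0))\,a$ are dinatural on finite-dimensional
spaces. They are not defined by a term, since they fail to preserve $\cR$ for
the inclusion $\R\to\R^2$ when $f$ is the identity.}\end{rem}

\subsection{Normal forms}

The space of normal forms of depth at most $n$ is defined by
\[\NF_0(\Gamma)=0,\qquad
\NF_{n+1}(\Gamma)=\bigoplus_{x\in\Gamma}\ \bang\prod_{j\in B_x}\NF_n(\Gamma\Delta_j).\]
So a normal form assigns to each head variable a distribution on the normal
forms of its arguments. The zero maps $\NF_0\to\NF_1\to\NF_0$ induce, by
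functoriality, maps $\NF_n\to\NF_{n+1}\to\NF_n$ whose composite is the identity.
Let $\NF(\Gamma)$ be the direct sum of the kernels of these retractions. It
belongs to $\cK$, and it is the union of the $\NF_n(\Gamma)$.

By (C4), a smooth curve in $\NF(\Gamma)$ lies locally in some $\NF_n(\Gamma)$.
Hence the Dirac maps into the summand $x$ assemble into a smooth map
\[c_x\colon\prod_{j\in B_x}\NF(\Gamma\Delta_j)\longrightarrow\NF(\Gamma).\]
Applying (C3) at each depth, we obtain:
\begin{description}
\item[(N)] Given smooth maps $q_x\colon\prod_j\NF(\Gamma\Delta_j)\to F$ for
$x\in\Gamma$, there is a unique bounded linear map
$\tilde q\colon\NF(\Gamma)\to F$ with $\tilde q\circ c_x=q_x$ for all $x$.
\end{description}

Define terms $\NF_n(\Gamma);\Gamma\vdash{\sf e}^\Gamma_n:o$ by
${\sf e}^\Gamma_0=0$ and
\[{\sf e}^\Gamma_{n+1}(t)=\sum_{x\in\Gamma}\int
x\,\big(\lambda\Delta_j.\,{\sf e}_n^{\Gamma\Delta_j}(p_j)\big)_{j\in B_x}\ dt_x(p).\]
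For $t\in\NF_n(\Gamma)$, let $\sem t$ be the dinatural family denoted by
${\sf e}^\Gamma_n(t)$. It is bounded and linear in $t$, and satisfies
\begin{equation}\label{eq:sem}
\sem{c_x(p)}(\gamma)=\gamma_x\Big(\big(\eta\mapsto\sem{p_j}(\gamma,\eta)\big)_{j\in B_x}\Big).
\end{equation}
By induction, it does not depend on the choice of $n$.

\begin{expl}{\em With $f:o\to o$ and $a:o$, the normal forms of depth at most two
are the terms $c\,a+\int f(p\,a+q\,f(0))\,d\mu(p,q)$, where $c\in\R$ and $\mu$
is a compactly supported distribution on $\R^2$.}\end{expl}

We now recover $t$ from $\sem t$, adapting the method of \cite{BeS}. Let
\[G=\prod_\Theta\NF(\Theta)\in\cK,\]
where $\Theta$ ranges over the countably many contexts. We define elements
$\var_{i,A}\in A(G)$, for $i\geq1$, by induction on $A=B\to o$. For a context
$\Delta=(A_1,\dots,A_m)$ write
$\nu_{\Theta,\Delta}=(\var_{|\Theta|+1,A_1},\dots,\var_{|\Theta|+m,A_m})$.
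Define the bounded linear {\it readback} map
$\rb_\Theta\colon B(G)\to\prod_{j\in B}\NF(\Theta\Delta_j)$, and then
$\var_{i,A}$, by
\begin{align*}
(\rb_\Theta\,b)_j&=\pr_{\Theta\Delta_j}\,b_j(\nu_{\Theta,\Delta_j}),\\
\pr_\Theta\,\var_{i,A}(b)&=
\begin{cases}c_i(\rb_\Theta\,b)&\text{if the $i$-th entry of $\Theta$ is $A$,}\\
0&\text{otherwise.}\end{cases}
\end{align*}
The {\it generic environment} is $\nu_\Gamma=\nu_{\emptyset,\Gamma}\in\Gamma(G)$.
Note that $\nu_{\Gamma\Delta}=(\nu_\Gamma,\nu_{\Gamma,\Delta})$. The
{\it generic value} of a dinatural family $\Phi$ in context $\Gamma$ is
\[\gv(\Phi)=\pr_\Gamma\,\Phi_G(\nu_\Gamma)\in\NF(\Gamma).\]

\begin{lem}\label{lem:nbe}
For every $t\in\NF(\Gamma)$, we have $\gv(\sem t)=t$.
\end{lem}
\begin{prf}
We use induction on the depth, for all contexts at once. Both sides are bounded
and linear in $t$, so by (C3) we may assume that $t=c_x(p)$ with the $p_j$ of
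smaller depth. Then (\ref{eq:sem}) gives
$\gv(\sem t)=c_x((\gv(\sem{p_j}))_j)=c_x(p)$.
\end{prf}

\section{Approximable spaces}

The following notion is a variant, for the Mackey closure, of the bornological
approximation property considered in \cite{KM}.

\begin{defn}{\em For $\Lambda\subseteq E'$, let $\cF(\Lambda)\subseteq L(E,E)$ be
the closed span of the operators $\lambda(-)\,e$, with $\lambda\in\Lambda$ and
$e\in E$. The set $\Lambda$ is {\it sufficient} if $1\in\cF(\Lambda)$. The space
$E$ is {\it approximable} if $E'$ is sufficient.}\end{defn}

Let $S\colon E\to E_1$ and $R\colon E_1\to E$ be bounded and linear. Since
$T\mapsto RTS$ is continuous, we have:
\begin{description}
\item[(A)] If $\Lambda_1$ is sufficient for $E_1$ and
$\Lambda_1\circ S\subseteq\Lambda$, then $RS\in\cF(\Lambda)$.
\end{description}

\begin{lem}\label{lem:points}
The point evaluations are sufficient for $\Cinf(\R^n,\R)$.
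\end{lem}
\begin{prf}
Let $\chi_m$ be a compactly supported smooth function equal to $1$ on the ball
of radius $m$. Let $\rho_k$ be a standard mollifier supported in the ball of
radius $1/k$. The operators $f\mapsto m(\chi_mf-f)$ form a bounded sequence,
because on each compact set they eventually vanish. The operators
$f\mapsto k(\rho_k*f-f)$ form a bounded sequence by the mean value theorem. By
(C2), it therefore suffices to approximate each operator
\[f\longmapsto\rho_k*(\chi_mf)=\int\chi_m(y)f(y)\rho_k(\,\cdot-y)\,dy.\]
The Riemann sum of mesh $1/r$ for this integral is a finite sum of operators of
the required form. In each $C^l$ norm, the error is at most $1/r$ times a
constant multiple of the $C^1$ norm of $f$ on a fixed compact set. So these sums
converge to the operator, again by (C2).
\end{prf}

\begin{prop}\label{prop:adm}
The approximable spaces form an admissible class. If $E$ and $F$ are
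approximable, then the functionals $f\mapsto\ell(f(e))$, with $\ell\in F'$ and
$e\in E$, are sufficient for $\Cinf(E,F)$.
\end{prop}
\begin{prf}
Closure under retracts and finite products follows from (A). In a countable
product or direct sum, the projections onto the first $n$ factors converge to
the identity, since $L(E,\prod F_i)=\prod L(E,F_i)$ and
$L(\bigoplus E_i,F)=\prod L(E_i,F)$. So (A) applies there too.

Let $\Lambda$ be the set of functionals in the statement. The operator
$T_{P,Q}\colon f\mapsto Q\circ f\circ P$ on $\Cinf(E,F)$ depends smoothly on
$P\in L(E,E)$ and $Q\in L(F,F)$. Suppose that $P=\sum_{i=1}^n\lambda_i(-)e_i$
and that $Q=\ell(-)v$. Then $T_{P,Q}$ factors through $\Cinf(\R^n,\R)$, by the
map sending $f$ to $z\mapsto\ell f(\sum_iz_ie_i)$. Hence
$T_{P,Q}\in\cF(\Lambda)$, by (A) and Lemma~\ref{lem:points}. By linearity and
continuity in $Q$, we get $T_{P,1}\in\cF(\Lambda)$. By continuity in $P$, we get
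$1=T_{1,1}\in\cF(\Lambda)$.

Finally, transposing Lemma~\ref{lem:points} shows that $\bang\R^n$ is
approximable. The operator $\bang P$ depends smoothly on $P\in L(E,E)$ by (C3),
and it factors through some $\bang\R^n$ when $P$ has finite rank. So $\bang E$
is approximable if $E$ is.
\end{prf}

\begin{cor}\label{cor:weier}
Let $W$ be approximable and let $B$ be a context. The polynomials in the
functionals
\[b\longmapsto\ell(b_j(\eta))\qquad(j\in B,\ \eta\in\Delta_j(W),\ \ell\in W')\]
are dense in $\Cinf(B(W),\R)$.
\end{cor}
\begin{prf}
By Proposition~\ref{prop:adm} and (A), these functionals are sufficient for
$B(W)$. So any $g$ lies in the closure of the functions $g\circ P$, where
$P=\sum_{i=1}^n\lambda_i(-)b^i$ and the $\lambda_i$ are among these functionals.
Now $g\circ P$ is a smooth function of $\lambda_1,\dots,\lambda_n$, and
polynomials are dense in the Fr\'echet space $\Cinf(\R^n,\R)$.
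\end{prf}

\section{Head structure}

In this section and the next, $\Phi$ is a dinatural family in context $\Gamma$,
and the spaces are arbitrary members of $\cK$. We first show that $\Phi$ can
only return what its environment produces.

\begin{lem}\label{lem:strict}
Let $\gamma\in\Gamma(V)$ and $\ell\in V'$. If $\ell\circ\gamma_x=0$ for all
$x\in\Gamma$, then $\ell\,\Phi_V(\gamma)=0$.
\end{lem}
\begin{prf}
Suppose that $\sigma\colon V\to W$ and $\pi\colon W\to V$ satisfy $\pi\sigma=1$.
Dinaturality along $\sigma$, applied to $\Gamma(\pi,1)\gamma$, gives
\[\Phi_W(\Gamma(\pi,\sigma)\gamma)=\sigma\,\Phi_V(\gamma).\]
Taking $V=0$, we see that $\Phi_W(0)=0$ for all $W$.

Now let $W=\R\times V^\N$. Let $\sigma_r(v)=(\ell v,\,v\,e_r)$, and let $\pi_r$
be the projection onto the $r$-th copy of $V$. By hypothesis, every component of
the environment $\Gamma(\pi_r,\sigma_r)\gamma$ takes its values in that copy. So
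these environments converge to $0$ as $r\to\infty$. The first coordinate of
$\Phi_W(\Gamma(\pi_r,\sigma_r)\gamma)$ is $\ell\,\Phi_V(\gamma)$ for every $r$,
and it converges to $0$.
\end{prf}

\begin{prop}\label{prop:head}
There are smooth maps $\xi_x\colon\Gamma(V)\to\bang B_x(V)$, for $x\in\Gamma$
and $V\in\cK$, with the following properties.
\begin{enumerate}
\item $\Phi_V(\gamma)=\sum_{x}\la\xi_x(\gamma),\gamma_x\ra$.
\item For $h\in L(V,W)$, $\gamma\in\Gamma(W,V)$ and $g\in\Cinf(B_x(V,W),Z)$,
\[\big\la\xi_x(\Gamma(h,1)\gamma),\ g\circ B_x(1,h)\big\ra=
\big\la\xi_x(\Gamma(1,h)\gamma),\ g\circ B_x(h,1)\big\ra.\]
\end{enumerate}
\end{prop}
\begin{prf}
We adjoin to the base type a factor that the environment writes to but never
reads. Given $\gamma\in\Gamma(W,V)$ and smooth maps $g_x\colon B_x(V,W)\to Z$,
define $[\gamma,g]\in\Gamma(W\times Z_1,V\times Z)$ by
\[[\gamma,g]_x=(\gamma_x,g_x)\circ B_x(\iota,\pi),\]
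where $\iota\colon V\to V\times Z$ is the inclusion and
$\pi\colon W\times Z_1\to W$ is the projection. For $h\in L(V,W)$ and
$k\in L(Z,Z_1)$, dinaturality along $h\times k$ reads
\begin{equation}\label{eq:hk}
(h\times k)\,\Phi_{V\times Z}\big[\Gamma(h,1)\gamma,\ (g_x\circ B_x(1,h))_x\big]=
\Phi_{W\times Z_1}\big[\Gamma(1,h)\gamma,\ (k\circ g_x\circ B_x(h,1))_x\big].
\end{equation}

Let $\gamma\in\Gamma(V)$ and $Z_0=\bigoplus_x\bang B_x(V)$. Write $\delta$ for
the family of Dirac maps into the summands of $Z_0$. Define
$(\xi_x(\gamma))_x$ to be the $Z_0$-component of
$\Phi_{V\times Z_0}[\gamma,\delta]$. Apply (\ref{eq:hk}) with $h=1$, first to
the map $Z_0\to0$, and then to the linear extension $Z_0\to Z$ of a family
$g_x\colon B_x(V)\to Z$. This gives
\begin{equation}\label{eq:yoneda}
\Phi_{V\times Z}[\gamma,g]=\Big(\Phi_V(\gamma),\ \sum_x\la\xi_x(\gamma),g_x\ra\Big).
\end{equation}
The second property now follows from (\ref{eq:hk}) with $k=1$, for a family $g$
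that vanishes except at $x$.

For the first property, take $Z=V$ and $g=\gamma$. For $\ell\in V'$, the
functional $(v,v')\mapsto\ell(v-v')$ annihilates every component of
$[\gamma,\gamma]$. By Lemma~\ref{lem:strict}, it annihilates
$\Phi_{V\times V}[\gamma,\gamma]$. So the two entries in (\ref{eq:yoneda}) are
equal.
\end{prf}

We call $\xi_x(\gamma)$ the {\it head distribution} of $\Phi$ at $x$. We shall
study it through its moments.

\begin{defn}{\em A {\it test} in context $\Gamma$ is a triple
$\theta=(V,\gamma,\ell)$, with $V\in\cK$, $\gamma\in\Gamma(V)$ and $\ell\in V'$.
We put $\Phi(\theta)=\ell\,\Phi_V(\gamma)$.

Let $x\in\Gamma$ and $j\in B_x$. A test $\theta=(V,(\gamma,\eta),\ell)$ in
context $\Gamma\Delta_j$ is said to {\it extend} $\gamma$. Its {\it probe} is
the functional $\hat\theta(b)=\ell(b_j(\eta))$ on $B_x(V)$.}\end{defn}

Consider a product $V_1\times\dots\times V_k$, with inclusions $\iota_i$ and
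projections $\pi_i$. For $\gamma_i\in\Gamma(V_i)$, put
\[\gamma_1\oplus\dots\oplus\gamma_k=\sum_i\Gamma(\pi_i,\iota_i)\gamma_i,
\qquad\res_i=B_x(\iota_i,\pi_i).\]
Fix $x$ and positions $j_1,\dots,j_k\in B_x$. Let $\theta_i$ be a test in
context $\Gamma\Delta_{j_i}$ extending $\gamma_i\in\Gamma(V_i)$. The
{\it decoupled moment} of these tests is
\[m(\theta_1,\dots,\theta_k)=\Big\la\xi_x(\gamma_1\oplus\dots\oplus\gamma_k),\
\prod_{i=1}^k\hat\theta_i\circ\res_i\Big\ra.\]
Each probe thus runs in its own space and its own environment. We allow $k=0$.

\begin{lem}\label{lem:separate}
Fix $i$ and all the tests other than $\theta_i$. There is a dinatural family
$\Psi$ in context $\Gamma\Delta_{j_i}$ such that
$m(\theta_1,\dots,\theta_k)=\Psi(\theta_i)$ for all $\theta_i$.
\end{lem}
\begin{prf}
By Proposition~\ref{prop:head}(2) we may permute the factors, so assume that
$i=1$, and write $j=j_1$. Let $U=V_2\times\dots\times V_k$ and
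$\upsilon=\gamma_2\oplus\dots\oplus\gamma_k$. Let $g$ be the function
$\prod_{i\geq2}\hat\theta_i\circ\res_i$ on $B_x(U)$. Put
\[\Psi_V(\gamma,\eta)=\big\la\xi_x(\gamma\oplus\upsilon),\
b\mapsto g(\res_Ub)\cdot(\res_Vb)_j(\eta)\big\ra\in V.\]
This is smooth, and $m(\theta_1,\dots,\theta_k)=\Psi(\theta_1)$.

Now let $h\in L(V,W)$ and $(\gamma,\eta)\in(\Gamma\Delta_j)(W,V)$. Apply
Proposition~\ref{prop:head}(2) to the map $h\times1_U$, to the element
\[\Gamma(\pi_W,\iota_V)\gamma+\Gamma(\pi_U,\iota_U)\upsilon\ \in\
\Gamma(W\times U,V\times U),\]
and to the $W$-valued function on $B_x(V\times U,W\times U)$ given by
\[b\longmapsto g\big(B_x(\iota_U,\pi_U)b\big)\cdot\big(B_x(\iota_V,\pi_W)b\big)_j(\eta).\]
The left side is $h\,\Psi_V(\Gamma(h,1)\gamma,\Delta_j(h,1)\eta)$, and the right
side is $\Psi_W(\Gamma(1,h)\gamma,\Delta_j(1,h)\eta)$. So $\Psi$ is dinatural.
\end{prf}

\section{Unfolding and decoupling}

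Our aim is now to show that the ordinary moments of $\xi_x(\gamma)$ are equal to
decoupled moments. We do this by running many copies of $\gamma$ side by side,
and varying the way in which they communicate.

\subsection{Systems}

\begin{defn}{\em A {\it system} $\cS=(X,\varphi,w,M)$ consists of a countable
disjoint union $X$ of spaces in $\cK$, whose points are called {\it slots},
together with smooth maps $\varphi\colon X\to X$, $w\colon X\to\R$ and
$M\colon X\times X\to\R$. The values of $w$ and $M$ are the {\it weights}.}
\end{defn}

Smoothness is understood on each component, and a countable set is regarded as a
union of zero spaces. For $W\in\cK$, let $W^X\in\cK$ be the space of smooth maps
$X\to W$, that is, the product of the spaces $\Cinf(C,W)$ over the components
$C$ of $X$. For $u\in\R^X$ and $s\in X$, we define linear maps
\[\up_u\colon A(W)\to A(W^X),\qquad\dn_s\colon A(W^X)\to A(W)\]
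by induction on $A$, acting componentwise on contexts:
\[(\up_ua)(b)(s)=u(s)\cdot a(\dn_sb),\qquad
(\dn_sa)(b)=a(\up_{M(s,-)}b)(\varphi(s)).\]
By (C1), these expressions are smooth in all their variables. One should think
of $\up_w\gamma$ as having a copy of $\gamma$ in each slot. The copy in slot $s$
reads the results of its arguments in slot $\varphi(s)$. The values that it
passes to its arguments appear in slot $s'$ with weight $M(s,s')$.

Fix $x\in\Gamma$, $\gamma\in\Gamma(W)$ and $g\in\Cinf(B_x(W)^k,\R)$. The
{\it observation} of $\cS$ at the slots $s_1,\dots,s_k$ is
\[O(\cS;s_1,\dots,s_k)=\big\la\xi_x(\up_w\gamma),\
b\mapsto g(\dn_{s_1}b,\dots,\dn_{s_k}b)\big\ra.\]
The {\it trivial system} has one slot and weights $1$. There $\up_1$ and $\dn$
are identities, so its observation is
$\la\xi_x(\gamma),b\mapsto g(b,\dots,b)\ra$.

The map $\varphi$ enters these formulas only through the operator
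$v\mapsto v\circ\varphi$ on $W^X$, and they make sense for any operator in its
place. So $O$ is a smooth function on
$L(W^X,W^X)\times\R^X\times\R^{X\times X}$. This is a countable product, indexed
by the components of $X$ and of $X\times X$. Hence:
\begin{description}
\item[(S)] Suppose that, on each component of $X$ and of $X\times X$, the data
of the systems $\cS_r$ eventually agree with those of $\cS$. Then
$O(\cS_r;s_1,\dots,s_k)\to O(\cS;s_1,\dots,s_k)$.
\end{description}

\subsection{Unfolding}

The first lemma merges slots that behave alike and deletes slots of weight zero.
Its hypothesis is modelled on shift equivalence in symbolic dynamics.

\begin{lem}\label{lem:merge}
Let $\cS$ and $\cS'$ be systems, and let $X^+\subseteq X$ be a union of
components. Let $\beta\colon X^+\to X'$ and $\alpha\colon X'\to X^+$ be smooth,
with $\alpha\beta=\varphi$ on $X^+$ and $\beta\alpha=\varphi'$. For a function
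$v$ on $X'$, let $hv$ be $v\circ\beta$ on $X^+$ and zero on the rest of $X$.
Suppose that
\[w=hw',\qquad M(s,-)=hM'(\beta s,-)\quad\text{for }s\in X^+.\]
Then $O(\cS;s_1,\dots,s_k)=O(\cS';\beta s_1,\dots,\beta s_k)$ for all
$s_1,\dots,s_k\in X^+$.
\end{lem}
\begin{prf}
We have $h\in L(W^{X'},W^X)$. For $u\in\R^{X'}$ and $y\in X'$, define
\[\Up_u\colon A(W)\to A(W^X,W^{X'}),\qquad\Dn_y\colon A(W^{X'},W^X)\to A(W)\]
by
\[(\Up_ua)(b)(y)=u(y)\cdot a(\Dn_yb),\qquad
(\Dn_ya)(b)=a(\Up_{M'(y,-)}b)(\alpha y).\]
Write $\up'$ and $\dn'$ for the maps of $\cS'$. We claim that, for $s\in X^+$,
\[A(1,h)\Up_u=\up_{hu},\qquad\Dn_{\beta s}A(h,1)=\dn_s,\qquad
A(h,1)\Up_u=\up'_u,\qquad\Dn_yA(1,h)=\dn'_y.\]
Let $A=B\to o$, and assume the claim for $B$. Then
\begin{align*}
(A(1,h)\Up_ua)(b)(s)&=u(\beta s)\,a(\Dn_{\beta s}B(h,1)b)=(hu)(s)\,a(\dn_sb),\\
(\Dn_{\beta s}A(h,1)a)(b)&=a(B(1,h)\Up_{M'(\beta s,-)}b)(\alpha\beta s)
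=a(\up_{M(s,-)}b)(\varphi s),\\
(A(h,1)\Up_ua)(b)(y)&=u(y)\,a(\Dn_yB(1,h)b)=u(y)\,a(\dn'_yb),\\
(\Dn_yA(1,h)a)(b)&=a(B(h,1)\Up_{M'(y,-)}b)(\beta\alpha y)
=a(\up'_{M'(y,-)}b)(\varphi'y).
\end{align*}
Both sides of the first identity vanish at slots outside $X^+$. This proves the
claim. Now apply Proposition~\ref{prop:head}(2) to $h$, to $\Up_{w'}\gamma$, and
to the function $b\mapsto g(\Dn_{\beta s_1}b,\dots,\Dn_{\beta s_k}b)$.
\end{prf}

\begin{prop}\label{prop:unfold}
The observation $O(\cS;s_1,\dots,s_k)$ depends on the system and the slots only
through the numbers $w(\varphi^ns_i)$ and $M(\varphi^ns_i,\varphi^{n'}s_{i'})$,
for $n,n'\geq0$ and $1\leq i,i'\leq k$.
\end{prop}
\begin{prf}
Let $Y$ be the disjoint union of the points $(i,n)$, for $1\leq i\leq k$ and
$n\in\N$, and of countably many copies of $X$. Write $[r,s]$ for the point $s$
of the $r$-th copy. Define $\rho\colon Y\to X$ by $\rho(i,n)=\varphi^ns_i$ and
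$\rho[r,s]=s$. Put
\[X_r=\{(i,n)\mid n<r\}\cup\{[r,s]\mid s\in X\},\qquad
X_\infty=\{(i,n)\mid n\in\N\}.\]
For $r\leq\infty$, let $\cS_r$ be the system on $X_r$ with weights $w\circ\rho$
and $M\circ(\rho\times\rho)$, and with
\[\varphi_r(i,n)=(i,n+1)\ \text{ if }n+1<r,\qquad
\varphi_r(i,r-1)=[r,\varphi^rs_i],\qquad\varphi_r[r,s]=[r,\varphi s].\]
We observe it at the slots $(i,0)$, or at the slots $[0,s_i]$ if $r=0$. Call the
result $O_r$. Then $O_0$ is the given observation, while $O_\infty$ depends only
on the numbers in the statement.

For finite $r$, define $\beta\colon X_{r+1}\to X_r$ and
$\alpha\colon X_r\to X_{r+1}$ by
\begin{gather*}
\beta(i,n)=(i,n)\ \text{ if }n<r,\qquad\beta(i,r)=[r,\varphi^rs_i],\qquad
\beta[r+1,s]=[r,s],\\
\alpha(i,n)=(i,n+1),\qquad\alpha[r,s]=[r+1,\varphi s].
\end{gather*}
Then $\alpha\beta=\varphi_{r+1}$, $\beta\alpha=\varphi_r$ and $\rho\beta=\rho$.
So $O_{r+1}=O_r$ by Lemma~\ref{lem:merge}.

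Now extend each $\cS_r$, for $r\leq\infty$, to all of $Y$. We let $w$ vanish off
$X_r$, let $M$ vanish off $X_r\times X_r$, and let $\varphi_r$ fix the new
slots. This does not change $O_r$, by Lemma~\ref{lem:merge} with $X^+=X_r$,
$\beta=1$ and $\alpha=\varphi_r$. On each component of $Y$ and of $Y\times Y$,
the extended $\cS_r$ eventually agrees with the extended $\cS_\infty$. By (S),
$O_0=\lim O_r=O_\infty$.
\end{prf}

\subsection{Decoupling}

\begin{thm}\label{thm:decouple}
For $\gamma\in\Gamma(W)$, $k\geq0$ and $g_1,\dots,g_k\in\Cinf(B_x(W),\R)$,
\[\Big\la\xi_x(\gamma),\ \prod_{i=1}^kg_i\Big\ra=
\Big\la\xi_x(\gamma\oplus\dots\oplus\gamma),\ \prod_{i=1}^kg_i\circ\res_i\Big\ra.\]
\end{thm}
\begin{prf}
We observe with $g(b^1,\dots,b^k)=\prod_ig_i(b^i)$. Let $K=\{1,\dots,k\}$. For a
real $k\times k$ matrix $M$, let $f(M)$ be the observation of the system
$(K,{\rm id},1,M)$ at the slots $1,\dots,k$. The function $f$ is smooth.

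If every entry of $M$ is $1$, then Proposition~\ref{prop:unfold} shows that
$f(M)$ is the observation of the trivial system. This is the left side of the
equation. If $M$ is the identity matrix, an induction on $A$ gives
$\up_{e_i}=A(\pi_i,\iota_i)$ and $\dn_i=A(\iota_i,\pi_i)$. Since
$\up_1=\sum_i\up_{e_i}$, in this case $f(M)$ is the right side. So it suffices
to show that $f(M)$ does not depend on the off-diagonal entries of $M$.

Fix $M$ and indices $p\neq q$. Let $F(\tau)$ be the value of $f$ when $M_{pq}$
is replaced by $\tau$. We replace the slot $p$ by a copy of $\R^\N$ and the slot
$q$ by countably many slots:
\[X=\R^\N\ \sqcup\ \N\ \sqcup\ (K\setminus\{p,q\}).\]
Let $\rho\colon X\to K$ send $\R^\N$ to $p$, send $\N$ to $q$, and fix the other
slots. Consider the system $(X,{\rm id},1,\tilde M)$, where
\[\tilde M(z,r)=z_r\quad\text{for }z\in\R^\N,\ r\in\N,\qquad
\tilde M(s,s')=M_{\rho s,\rho s'}\quad\text{for all other pairs.}\]
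In this system, put
\[\mu=\xi_x(\up_1\gamma),\qquad
a_r(b)=g_q(\dn_rb)\prod_{i\neq p,q}g_i(\dn_ib).\]
Apply Proposition~\ref{prop:unfold} with $s_p=z$, $s_q=r$, and $s_i=i$
otherwise. It shows that, for all $z\in\R^\N$ and $r\in\N$,
\begin{equation}\label{eq:swindle}
\big\la\mu,\ b\mapsto g_p(\dn_zb)\,a_r(b)\big\ra=F(z_r).
\end{equation}
Note that $\mu$ depends neither on $z$ nor on $r$.

Fix $\tau\in\R$ and let $z=(\tau,\tau,\dots)$. Let $\omega_b\in(\R^\N)'$ be the
derivative at $z$ of the smooth function $y\mapsto g_p(\dn_yb)$. For
$\lambda\in\R^\N$, put
\[T(\lambda)=\big\la\mu,\ b\mapsto\omega_b\big((\lambda_r\,a_r(b))_{r\in\N}\big)\big\ra.\]
By (C1), the integrand is smooth in $(\lambda,b)$, and it is linear in
$\lambda$. So $T$ is a bounded linear functional on $\R^\N$. Differentiating
(\ref{eq:swindle}) with respect to $z_r$ gives $T(e_r)=F'(\tau)$ for every $r$.
By (C4), $F'(\tau)=0$. Hence $F$ is constant.
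\end{prf}

\section{Full completeness}

\subsection{Integral terms}

\begin{defn}{\em A test $\theta$ in context $\Gamma$ is {\it determined} if
$\Phi(\theta)=0$ for every dinatural family $\Phi$ in context $\Gamma$ with
$\gv(\Phi)=0$.}\end{defn}

\begin{lem}\label{lem:step}
Let $\theta=(V,\gamma,\ell)$ be a test. Suppose that, for each $x\in\Gamma$, the
function $\ell\circ\gamma_x$ lies in the closure of the polynomials in probes of
determined tests extending $\gamma$. Then $\theta$ is determined.
\end{lem}
\begin{prf}
Let $\gv(\Phi)=0$. By Proposition~\ref{prop:head}(1) and continuity, it suffices
to show that $\la\xi_x(\gamma),\hat\theta_1\cdots\hat\theta_k\ra=0$ whenever
$k\geq0$ and the $\theta_i$ are determined tests extending $\gamma$, in contexts
$\Gamma\Delta_{j_i}$. By Theorem~\ref{thm:decouple}, this number is
$m(\theta_1,\dots,\theta_k)$.

Call a test in context $\Theta$ {\it generic} if it has the form
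$(G,\nu_\Theta,\lambda\circ\pr_\Theta)$ with $\lambda\in\NF(\Theta)'$. A
dinatural family has generic value zero if and only if it vanishes on all
generic tests.

Let $\zeta_i$ be the generic test in context $\Gamma\Delta_{j_i}$ given by a
functional $\lambda_i$. It extends $\nu_\Gamma$, and its probe is
$b\mapsto\lambda_i((\rb_\Gamma b)_{j_i})$. Put $q_x(p)=\prod_i\lambda_i(p_{j_i})$
and $q_y=0$ for $y\neq x$, and let $\tilde q$ be the functional given by (N).
By Proposition~\ref{prop:head}(1),
\[\gv(\Phi)=\sum_{y\in\Gamma}\la\xi_y(\nu_\Gamma),\ c_y\circ\rb_\Gamma\ra.\]
Using Theorem~\ref{thm:decouple} again, we obtain
\[m(\zeta_1,\dots,\zeta_k)=\la\xi_x(\nu_\Gamma),\ q_x\circ\rb_\Gamma\ra
=\tilde q(\gv(\Phi))=0.\]

We now replace the generic tests by the $\theta_i$, one at a time. Suppose that
\[m(\theta_1,\dots,\theta_{i-1},\zeta_i,\dots,\zeta_k)=0\]
for all generic $\zeta_i,\dots,\zeta_k$. Fix $\zeta_{i+1},\dots,\zeta_k$, and
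let $\Psi$ be the family given by Lemma~\ref{lem:separate} for the $i$-th place.
Then $\gv(\Psi)=0$. Since $\theta_i$ is determined, $\Psi(\theta_i)=0$. That is,
$m(\theta_1,\dots,\theta_i,\zeta_{i+1},\dots,\zeta_k)=0$. After $k$ steps, we
reach $m(\theta_1,\dots,\theta_k)=0$.
\end{prf}

\begin{lem}\label{lem:all}
If $W\in\cK$ is approximable, then every test $(W,\gamma,\ell)$ is determined.
\end{lem}
\begin{prf}
For $1\leq r\leq\infty$, let $w_r\colon\N\to\R$ be the characteristic function
of $\{n\mid n<r\}$. Let $\cT_r$ be the system on $\N$ with $\varphi(n)=n+1$,
$w=w_r$ and $M(n',n)=w_r(n)$. Fix a finite $r$ and write $\up$ for $\up_{w_r}$.

We claim that the test $(W^\N,\up\gamma,\ell\circ\pr_n)$ is determined, for all
contexts $\Gamma$, all $\gamma\in\Gamma(W)$, all $\ell\in W'$ and all $n$. We
have
\[\ell\circ\pr_n\circ(\up\gamma)_x=w_r(n)\cdot(\ell\circ\gamma_x)\circ\dn_n.\]
For $n\geq r$ this is zero, and Lemma~\ref{lem:step} applies. For $n<r$ we use
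downward induction on $n$. By Corollary~\ref{cor:weier}, the function above lies
in the closure of the polynomials in the functionals
\[b\longmapsto\ell_1\big((\dn_nb)_j(\eta)\big)=\ell_1\big(\pr_{n+1}\,b_j(\up\eta)\big),
\qquad\eta\in\Delta_j(W),\ \ell_1\in W'.\]
These are the probes of the tests $(W^\N,\up(\gamma,\eta),\ell_1\circ\pr_{n+1})$.
Those tests extend $\up\gamma$, and they are determined by the induction
hypothesis. So Lemma~\ref{lem:step} applies again, and the claim is proved.

Now let $\gv(\Phi)=0$. Write $O_x$ for the observation at the variable $x$, with
$k=1$ and $g=\ell\circ\gamma_x$. By the claim and
Proposition~\ref{prop:head}(1), for every finite $r$,
\[0=\ell\,\pr_0\,\Phi_{W^\N}(\up\gamma)=\sum_xO_x(\cT_r;0).\]
By (S), $\sum_xO_x(\cT_\infty;0)=0$. All the weights of $\cT_\infty$ are $1$. So
by Proposition~\ref{prop:unfold} it has the same observations as the trivial
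system, and
\[0=\sum_x\la\xi_x(\gamma),\ell\circ\gamma_x\ra=\ell\,\Phi_W(\gamma).\]
\end{prf}

We arrive at the main result.

\begin{thm}[Full completeness]\label{thm:main}
Let $\cK$ be an admissible class, and let $\Phi$ be a dinatural family on $\cK$
in context $\Gamma$. There is a unique $t\in\NF(\Gamma)$ such that
$\Phi_W=\sem t_W$ for every approximable $W\in\cK$, namely $t=\gv(\Phi)$.

In particular, if $\cK$ consists of approximable spaces, then $t\mapsto\sem t$
is a linear bijection from $\NF(\Gamma)$ onto the dinatural families in context
$\Gamma$, and these are exactly the denotations of integral $\lambda$-terms.
\end{thm}
\begin{prf}
Put $t=\gv(\Phi)$. By Proposition~\ref{prop:sound} and Lemma~\ref{lem:nbe},
$\Phi-\sem t$ is a dinatural family with generic value zero. By
Lemma~\ref{lem:all}, it vanishes on every approximable space. The space $G$
belongs to every admissible class, so it is approximable by
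Proposition~\ref{prop:adm}. Uniqueness therefore follows from
Lemma~\ref{lem:nbe}.
\end{prf}

For the rest of this section, $\cK$ consists of approximable spaces.

\begin{cor}
Dinatural transformations between simple types compose. The normal forms of the
algebraic $\lambda$-calculus {\em\cite{Vaux}}, that is, those generated by the
maps $c_x$ and finite linear combinations, are dense in $\NF(\Gamma)$.
\end{cor}
\begin{prf}
A dinatural transformation from $A_1$ to $A_2$ is a dinatural family of type
$A_1\to A_2$. So it is denoted by a term, and terms compose. The closure of the
algebraic normal forms is a linear subspace. It contains $\NF_n(\Gamma)$ by
induction on $n$, using (C3) and the separate continuity of $c_x$.
\end{prf}

\subsection{Differential terms}

The derivative of a curve can lie in a non-closed subspace for purely algebraic
reasons, while an integral generally leaves that subspace. We show that this is
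the only difference between the two calculi. The argument is a definability
proof by logical predicates, in the tradition of \cite{Plo}.

Consider spaces $E$ equipped with a linear subspace $E_0$, which need not be
closed. Let $\Cinf(E,F)_0$ be the set of smooth maps $f$ such that
\[d^kf(a)(a_1,\dots,a_k)\in F_0\qquad\text{for all }k\geq0\text{ and }a,a_1,\dots,a_k\in E_0.\]
We call these maps {\it finitary}. On products, we take the product of the
subspaces. A subspace $V_0\subseteq V$ then determines a subspace
$A(V)_0\subseteq A(V)$ for every type $A$.

\begin{thm}\label{thm:diff}
A dinatural family $\Phi$ is the denotation of a differential term if and only
if $\Phi_V$ is finitary for every $V\in\cK$ and every linear subspace
$V_0\subseteq V$.
\end{thm}
\begin{prf}
Finitary maps are closed under composition, by the higher-order chain rule. They
are closed under pairing and currying. Evaluation is finitary, because its
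$k$-th derivative at $(f,a)$ in the directions $(f_i,a_i)$ is
\[d^kf(a)(a_1,\dots,a_k)+\sum_{i=1}^kd^{k-1}f_i(a)(a_1,\dots,a_{i-1},a_{i+1},\dots,a_k).\]
A bounded multilinear map that preserves the subspaces is finitary. This covers
projections, linear combinations, and the map $(f,a)\mapsto df(-)(a)$ which
interprets $\sf D$. So every differential term denotes a finitary map.

Conversely, let $\NF(\Theta)_0$ be the subspace of those $t$ for which $\sem t$
is the denotation of a differential term. We check that $c_x$ is finitary. Write
$b(p)=(\sem{p_j}(\gamma,-))_j$, which is linear in $p$. Differentiating
(\ref{eq:sem}) gives
\[\sem{d^kc_x(p)(p^1,\dots,p^k)}(\gamma)=
d^k\gamma_x(b(p))\big(b(p^1),\dots,b(p^k)\big).\]
The right side is a finite sum of iterated partial derivatives of $x$, and
partial derivatives are expressible by $\sf D$ and abstraction. So it is denoted
by a differential term if all the $\sem{p_j}$ and $\sem{p^i_j}$ are.

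Let $G_0=\prod_\Theta\NF(\Theta)_0$. We show by induction on $A=B\to o$ that
$\var_{i,A}\in A(G)_0$. By the induction hypothesis,
$\nu_{\Theta,\Delta_j}\in\Delta_j(G)_0$ for all $j\in B$. So the linear map
$\rb_\Theta$ preserves the subspaces, and is finitary. Each component of
$\var_{i,A}$ is $0$ or $c_i\circ\rb_\Theta$, so $\var_{i,A}$ is finitary.

Thus $\nu_\Gamma\in\Gamma(G)_0$. If $\Phi_G$ is finitary, then
$\gv(\Phi)\in\NF(\Gamma)_0$. Since $\Phi=\sem{\gv(\Phi)}$ by
Theorem~\ref{thm:main}, the family $\Phi$ is denoted by a differential term.
\end{prf}

Theorems~\ref{thm:main} and \ref{thm:diff} together prove
Theorem~\ref{thm:intro}.

\begin{expl}{\em Let $V=\R\times\Cinf(\R,\R)$. Let $V_0$ consist of the pairs
whose second entry is a finite linear combination of functions $z^ke^{sz}$. The
map $f(s,u)=(0,\,z\mapsto e^{sz})$ is finitary, and $a=(1,0)$ lies in $V_0$. But
\[\int_0^1f(qa)\,dq=\Big(0,\ z\mapsto\frac{e^z-1}{z}\Big)\notin V_0,\]
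since the functions $z^ke^{sz}$ are linearly independent. So the functional of
the introduction is not defined by a differential term.}\end{expl}

\subsection{Linear types}

The theorem passes to the fragment of intuitionistic linear logic generated from
$o$ by $A_1\multimap A_2$, by $A_1\to A_2=\bang A_1\multimap A_2$, and by finite
products. These connectives are interpreted by $L$, by $\Cinf$, and by products.
A {\it dinatural element} of such a formula $A$ is a family $a_V\in A(V,V)$ with
$A(1,h)a_V=A(h,1)a_W$ for all $h\in L(V,W)$. Let $A^\circ$ be obtained from $A$
by replacing $\multimap$ with $\to$. It is canonically isomorphic to a finite
product of simple types.

\begin{cor}
There is a proof $r_A$ of $A^\circ\multimap A$ in differential linear logic such
that the dinatural elements of $A$ are exactly the images under $r_A$ of the
denotations of tuples of closed integral terms.
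\end{cor}
\begin{prf}
Dereliction gives the inclusion $L(E,F)\to\Cinf(E,F)$, and codereliction gives
its retraction $f\mapsto df(0)$. Both are natural in $E$ and $F$. By induction
on $A$, the functor $A(-,-)$ is a natural retract of $A^\circ(-,-)$, by maps
that are denotations of proofs. Natural transformations preserve dinatural
elements, so the result follows from Theorem~\ref{thm:main}.
\end{prf}

\section{Conclusion}

At simple types, the convenient model singles out one integration rule, and no
further rule is needed. The distributions that interpret the exponential
modality are also the coefficients of the normal forms. Finite sums of Dirac
masses give the algebraic $\lambda$-calculus, finite sums of their derivatives
give the differential $\lambda$-calculus, and arbitrary distributions give all
the uniform functionals.

Approximability entered the proof that dinatural families are definable only
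through Corollary~\ref{cor:weier}, which lets us recover a head distribution
from its moments. We do not know whether a dinatural family on all of \Con\ can
vanish on the approximable spaces without being zero.

A second question concerns the rest of linear logic, and in particular the unit
$\R$ and negation. The answer must take a different form there. Let $\chi$ be a
bump function at $0$, and let $f\colon V\to\R$ and $g\colon V\to V$ be smooth.
The locally finite sum $\sum_n\chi(f(a)-n)\,g^n(a)$ is dinatural in $V$, and it
nests $g$ to unbounded depth. A complete calculus with a type of scalars will
therefore need some kind of recursion.

Finally, the holomorphic and real-analytic calculi of \cite{KM} have their own
spaces of functionals in place of distributions. It would be interesting to know
whether these classify the uniform maps of those settings in the same way.

\end{document}
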